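# The Hill–Velani formula for Euclidean balls on self-affine sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Hausdorff dimension of the set of points of a self-affine set whose orbit hits infinitely many shrinking Euclidean balls, with radii given by Birkhoff sums of a potential $\psi$. The linear parts have norm less than $1/2$ and satisfy the standard irreducibility condition, and the translations are Lebesgue typical. In every dimension, and for every centre with a transitive coding, the answer is the zero of the pressure of $\log\phi^s-s\psi$. The same number is the dimension of the quantitative recurrence set. In the plane we treat arbitrary centres, and show that the dimension depends on the centre only through a flatness exponent.

## 1. Introduction

Let $d\ge2$, let $\Sigma=\{1,\dots,N\}^{\mathbb N}$, and let $\sigma$ be the shift. Fix contractions $T_1,\dots,T_N\in GL_d(\mathbb R)$. For $a=(a_1,\dots,a_N)\in\mathbb R^{dN}$, the maps $f_l(x)=f^a_l(x)=T_lx+a_l$ have an attractor $\Lambda_a$ and a coding map $\pi_a:\Sigma\to\Lambda_a$. For a continuous $\psi:\Sigma\to(0,\infty)$ with Birkhoff sums $S_n\psi$, put

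$$W_a(z,\psi)=\pi_a\{\omega:\ |\pi_a\sigma^n\omega-z|<e^{-S_n\psi(\omega)}\text{ for infinitely many }n\},$$

$$\mathrm{Rec}_a(\psi)=\pi_a\{\omega:\ |\pi_a\sigma^n\omega-\pi_a\omega|<e^{-S_n\psi(\omega)}\text{ for infinitely many }n\}.$$

Under strong separation these are the shrinking target set and the recurrence set of the expanding map of $\Lambda_a$.

For a word $u$, let $\alpha_1(u)\ge\dots\ge\alpha_d(u)$ be the singular values of $T_u=T_{u_1}\cdots T_{u_n}$. Let $\phi^s=\alpha_1\cdots\alpha_k\alpha_{k+1}^{s-k}$, where $k=\lfloor s\rfloor$. Define

$$\mathcal P(s,\psi)=\lim_n\frac1n\log\sum_{|u|=n}\phi^s(u)\sup_{[u]}e^{-S_n\psi},\qquad s_0(\psi)=\sup\{s\in[0,d]:\mathcal P(s,s\psi)\ge0\}.$$

### Previous results

For conformal systems, the shrinking target set has dimension $s_0$ for every centre. This is the formula of Hill and Velani [HV]; see also Urbański [U], and Seuret–Wang [SW] for recurrence.

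For general self-affine sets, the known dimension formulas replace balls by symbolic cylinders. They hold for almost all translations, and are due to Koivusalo–Ramírez [KR], Bárány–Troscheit [BT], who also treat symbolic recurrence, and Koivusalo–Liao–Morris–Rams [KLMR].

For Euclidean balls on self-affine fractals, the dimension has been computed only for special diagonal systems. The main examples are Bedford–McMullen carpets (Bárány–Rams [BR]) and Przytycki–Urbański sets (Jordan–Koivusalo [JK]); see the survey [HHL]. The general problem for $W_a(z,\psi)$ is posed in [KLMR], where its resolution is described as "currently well out of reach".

### New results

Throughout we assume:

**(H)** $\|T_l\|<1/2$ for all $l$, and for $1\le j<d$ the semigroup generated by the $T_l$ acts strongly irreducibly and proximally on $\wedge^j\mathbb R^d$.

The second part of (H) is the hypothesis of [BHR] and [Ra]. It holds for Zariski dense tuples, and hence for almost every tuple.

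Call a tuple of words $(u_1,\dots,u_p)$ **$K$-coherent** if $\phi^j(u_1\cdots u_p)\ge K^{-1}\prod_l\phi^j(u_l)$ for $j=1,\dots,d$. Call $\zeta\in\Sigma$ **transitive** if there is $K$ such that, for every word $h$, infinitely many prefixes of $\zeta$ have the form $vh$ with $(v,h)$ $K$-coherent.

If all the $\phi^j$ are multiplicative up to a constant, as for positive $2\times2$ matrices, this just says that $\zeta$ has a dense orbit. In general, Lemma 2.1(a) shows that transitive sequences are residual. By the conditional Borel–Cantelli lemma they also have full measure for every $\mu$ with $\inf_{v,l}\mu[vl]/\mu[v]>0$. This includes all fully supported Bernoulli and Gibbs measures.

**Theorem A.** *Let $\zeta$ be transitive. For Lebesgue almost every $a$ and every $\psi$,*
$$\dim_HW_a(\pi_a\zeta,\psi)=s_0(\psi).$$
*For arbitrary $\zeta$, the same holds for those $\psi$ with $s_0(\psi)\le1$.*

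**Theorem B.** *For Lebesgue almost every $a$ and every $\psi$, we have $\dim_H\mathrm{Rec}_a(\psi)=s_0(\psi)$.*

For a planar set, let $\operatorname{wid}$ denote the least width of a strip containing it. Put

$$\theta(z)=\liminf_{r\to0}\frac{\log\operatorname{wid}(\Lambda_a\cap B(z,r))}{\log r},\qquad \theta_\zeta=\liminf_{m\to\infty}\frac{\log\alpha_2(\zeta|_m)}{\log\alpha_1(\zeta|_m)},$$

and $b_z(s)=\min(s,1)+\theta(z)\max(s-1,0)$.

**Theorem C.** *Let $d=2$ and let $\zeta\in\Sigma$ be arbitrary. For almost every $a$ such that $z=\pi_a\zeta$ has only one coding (which is automatic under strong separation), and for every $\psi$,*
$$\dim_HW_a(z,\psi)=\sup\{s\in[0,2]:\mathcal P(s,b_z(s)\psi)\ge0\}.$$
*Moreover, if $\mathcal P(1,0)>0$, then $\theta(z)\in\{1,\theta_\zeta\}$.*

So in the plane the answer is either the Hill–Velani formula or the formula for cylinder targets. The example at the end of the paper shows that the latter can be strictly smaller on an open set of parameters. Theorem A therefore needs a condition on the centre.

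In Theorems A and C the exceptional set of $a$ depends on $\zeta$. We do not determine the dimension for non-transitive centres when $d\ge3$ and $s_0>1$. We also do not treat the reducible systems allowed in [KLMR].

### Method

There are two obstacles. First, the set of words that code a ball depends on $a$, so Falconer's averaging over $a$ does not apply. We use the fact that a ball of radius $r$ sees $a$ only to precision $r$. This gives a mass transference principle with a purely geometric hypothesis (Theorem 3.1).

Second, the size of $\Lambda_a\cap B(z,r)$ is governed by a slice of $\Lambda_a$ along a *prescribed* plane, whereas Marstrand-type theorems concern almost every plane. We prove a slicing theorem for prescribed planes (Proposition 5.2). The idea is that the first half of a word decides whether its cylinder is near the plane, while the second half decides how the inside of the cylinder projects.

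## 2. Preliminaries

The letters $c,g,h,i,u,v,w$ denote finite words, possibly empty. Balls are closed and $B_r=B(0,r)$. We write $|\cdot|$ for Lebesgue measure, $\mathbb E_D$ for the average over $a\in D$, $I_t$ for Riesz energy, $\mathcal H^s_\infty$ for Hausdorff content, and $P_E$ for orthogonal projection. We often omit $a$ from the notation.

It suffices to treat $a$ in a fixed unit ball $D_0\subset\mathbb R^{dN}$. Fix $R\ge1$ such that $f^a_l(B_R)\subset B_R$ for all $a$ in the concentric ball $3D_0$.

The function $\phi^s$ is submultiplicative, and is a weighted geometric mean of $\phi^{\lfloor s\rfloor}$ and $\phi^{\lceil s\rceil}$. Also $\alpha_j(uv)\le2^{-|v|}\alpha_j(u)$, so $\phi^s(uv)/\phi^s(u)$ is non-increasing in $s$. By [Fa], for $A\in GL_d(\mathbb R)$,

$$\mathcal H^s_\infty(AB_1)\lesssim\phi^s(A),\qquad \int_{B_1}|Ax|^{-t}dx\lesssim\frac1{\phi^t(A)}\quad(0<t<d,\ t\notin\mathbb Z).\tag{2.1}$$

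Write $\pi_a\omega=\Pi_\omega a$ and $f^a_u(0)=\Pi_ua$. Let $\omega,\omega'$ be finite or infinite words, neither a prefix of the other, with longest common prefix $u$. The Falconer–Solomyak transversality estimate [Fa, So] states that

$$\Pi_\omega-\Pi_{\omega'}=T_uM,\qquad\text{where }|M^*\xi|\asymp|\xi|\text{ for all }\xi\in\mathbb R^d.\tag{2.2}$$

Indeed, if the letters after $u$ are $1$ and $2$, then $Ma=a_1-a_2+\sum_lH_la_l$, where $\sum_l\|H_l\|$ is at most a constant less than $2$. So one of $I+H_1$ and $-I+H_2$ has a uniformly bounded inverse. In particular, if $a$ is uniform on a cube or ball of size $r$, then $Ma$ has density $\lesssim r^{-d}$.

The following lemma is in the style of Abels–Margulis–Soifer [AMS].

**Lemma 2.1.**

(a) *There are $\kappa_0\in(0,1)$ and a finite set $\mathcal C$ of words with the following property. Given unit vectors $x_j,y_j\in\wedge^j\mathbb R^d$ for $1\le j\le d$, some $c\in\mathcal C$ satisfies $|\langle\wedge^jT_c\,x_j,y_j\rangle|\ge\kappa_0$ for all $j$. In particular, for any $u,v$, some $c\in\mathcal C$ satisfies $\phi^j(ucv)\ge\kappa_0\phi^j(u)\phi^j(v)$ for all $j$. We then say that $c$* **connects** *$u$ to $v$.*

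(b) *There is $\kappa_1>0$ such that for every $\epsilon>0$ there is a finite set $\mathcal C_\epsilon$ with the following property. Every word $u$ has an extension $g=uc$, with $c\in\mathcal C_\epsilon$, such that each $\wedge^jT_g/\phi^j(g)$ is within $\epsilon$ of an operator $\langle\cdot,x_j\rangle y_j$. Here $x_j,y_j$ are decomposable unit vectors with $|\langle x_j,y_j\rangle|\ge\kappa_1$.*

*Proof.* (a) The Zariski closure of the semigroup is a group. Its identity component acts irreducibly on each $\wedge^j\mathbb R^d$, so none of the $d$ matrix coefficients vanishes identically on it. The component is an irreducible variety, so their product is non-zero at some $T_c$. Now use compactness in $(x_j,y_j)_j$.

(b) We have $\alpha_{j+1}/\alpha_j=\phi^{j+1}\phi^{j-1}/(\phi^j)^2$. So when two words are connected, this ratio is at most $\kappa_0^{-2}$ times the product of their ratios. By proximality there is therefore a word $h$ for which all the ratios are as small as we like.

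Let $v=uch$, where $c$ connects $u$ to $h$. Let $g=vc'$, where $c'$ connects $v$ to $v$. Then each $\wedge^jT_g/\phi^j(g)$ is nearly of rank one. Moreover $\phi^j(g^2)\gtrsim\phi^j(g)^2$ with a constant independent of $h$, which gives $\kappa_1$. ∎

We also use Feng's theorem [Fe, Theorem 5.5]: a potential on words that is submultiplicative, and supermultiplicative up to a constant after inserting a word of bounded length, has an ergodic Gibbs measure. By Lemma 2.1(a), for locally constant $\psi$ there is thus an ergodic measure $\nu$ with

$$\nu[\omega|_n]\asymp\phi^s(\omega|_n)\,e^{-S_n\psi(\omega)-n\mathcal P(s,\psi)}.\tag{2.3}$$

## 3. A mass transference principle

Let $0<s<d$, and let $\nu$ be a fully supported probability measure on $\Sigma$ such that

$$\nu[uv]/\nu[u]\lesssim\phi^s(uv)/\phi^s(u)\quad\text{for all words }u,v.\tag{3.1}$$

Fix positive numbers $r_n\to0$, a set $\mathcal I$ of words, and sequences $\zeta_i\in\Sigma$ for $i\in\mathcal I$. Call a word $i\in\mathcal I$ of length $n$ **rich** for $a$ if

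$$\mathcal H^s_\infty\big(f_i(\Lambda_a\cap B(\pi_a\zeta_i,r_n))\big)\ge\nu[i].$$

Let $\mathcal R_n(a)$ be the union of the rich cylinders of length $n$, and let

$$U_n(a)=\{i\omega:\ i\in\mathcal I,\ |i|=n,\ |\pi_a\omega-\pi_a\zeta_i|<3r_n\}.$$

**Theorem 3.1.** *For almost every $a$ the following holds. If*
$$\limsup_n\nu(X\cap\mathcal R_n(a))>0\quad\text{for every Borel set }X\text{ with }\nu(X)>0,\tag{R}$$
*then $\dim_H\pi_a(\limsup_nU_n(a))\ge s$.*

*Proof.* Fix $0<t'<t<s$ with $t\notin\mathbb Z$. For large $n$ put $r=r_n$. Tile $D_0$ by cubes $Q$ of side $\asymp r$, so small that each $\pi_a\omega$ moves by at most $r/2$ as $a$ ranges over $Q$.

*Step 1: one cylinder.* Suppose that $|i|=n$ and that $i$ is rich for some $a'\in Q$. Put $H=\nu[i]$. Frostman's lemma, lifted to $\Sigma$, gives a probability measure $m$ on $\{i\omega:|\pi_{a'}\omega-\pi_{a'}\zeta_i|\le r\}$ with $\pi_{a'}m(B(x,\rho))\lesssim\rho^s/H$. By (2.1), $m[u]\lesssim\phi^s(u)/H$ for all $u$.

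We claim that the same measure has small energy on average over $Q$. If $\omega,\omega'$ have longest common prefix $u$, then

$$\pi_a\omega-\pi_a\omega'=\pi_{a'}\omega-\pi_{a'}\omega'+T_uM(a-a').$$

The law of $M(a-a')$ is at most a constant times the uniform law on $B_{Cr}$. The latter does not depend on $\omega'$.

A measure of mass $\mathsf m$ that gives mass $\lesssim\rho^s/H$ to all $\rho$-balls has $t$-potential $\lesssim\mathsf m^{1-t/s}H^{-t/s}$ everywhere. Hence, for every $y$,

$$\int_{[u]}|\pi_{a'}\omega+T_uy-\pi_{a'}\omega'|^{-t}\,dm(\omega')\lesssim2^{-|u|(s-t)}/H.$$

Averaging over $y\in B_{Cr}$ and summing over the prefixes $u$ of $\omega$ gives $\mathbb E_QI_t(\pi_am)\lesssim1/H$.

Now put $m_L=\sum_{|u|=L}m[u]\,\nu(\cdot\mid[u])$. By (3.1), $m_L[u]\lesssim\phi^s(u)/H$ for all $u$ and $L$. The kernel $\mathbb E_Q|\pi_a\omega-\pi_a\omega'|^{-t}$ is continuous off the diagonal. By (2.1) and (2.2) it is at most $C_Q/\phi^t(u)$, where $u$ is the common prefix. So pairs with a long common prefix contribute little, uniformly in $L$, and $\mathbb E_QI_t(\pi_am_L)\to\mathbb E_QI_t(\pi_am)$.

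Taking $L$ large, we obtain a probability measure $m_{i,Q}$ with bounded density with respect to $\nu$. It is supported in $[i]\cap U_n(a)$ for every $a\in Q$, and

$$\mathbb E_QI_t(\pi_am_{i,Q})\lesssim1/\nu[i].\tag{3.2}$$

For $a\in Q$ put $\mu_n^a=\sum_i\nu[i]\,m_{i,Q}$. The sum is over the words of length $n$ that are rich for some parameter in $Q$.

*Step 2: two cylinders.* Let $i=uv$ and $i'=uv'$ be distinct, with longest common prefix $u$. Put $M_0=\Pi_{v\zeta_i}-\Pi_{v'\zeta_{i'}}$, which does not depend on $Q$.

Take $\omega,\omega'$ in the supports of $m_{i,Q}$ and $m_{i',Q}$, and write $\Pi_\omega-\Pi_{\omega'}=T_uM$. Then $|Ma-M_0a|\le6r$ on $Q$. So the law of $Ma$ has density $\lesssim r^{-d}$, and it is supported in $B(M_0a'',Cr)$ for every $a''\in Q$. Therefore

$$\mathbb E_Q|\pi_a\omega-\pi_a\omega'|^{-t}\lesssim\mathbb E_Q\,r^{-d}\int_{B_{Cr}}|T_u(M_0a+y)|^{-t}dy.$$

Multiply by $|Q|$ and sum over $Q$. By (2.1), and (2.2) for $M_0$, the total is $\lesssim1/\phi^t(u)$. Together with (3.2), this gives

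$$\int_{D_0}I_t(\pi_a\mu^a_n)\,da\lesssim\sum_{|i|=n}\nu[i]+\sum_u\frac{\nu[u]^2}{\phi^t(u)}\lesssim1.$$

The last sum also bounds $\int_{D_0}I_t(\pi_a\nu)\,da$. So for almost every $a$ we have $I_t(\pi\nu)<\infty$, and $I_t(\pi\mu_n)\le n^2$ for all large $n$.

Fix such an $a$. Split pairs of points according to whether their distance exceeds $8R2^{-n}$. Since $\mu_n[i]\le\nu[i]$ for $|i|=n$, we get

$$I_{t'}(\pi\mu_n)\lesssim I_{t'}(\pi\nu)+2^{-n(t-t')}n^2=O(1).\tag{3.3}$$

*Step 3: the limsup set.* This step adapts the energy method of [PR]. Assume (R). We work in the Hilbert space with norm $\|\mu\|^2=I_{t'}(\mu)=\mathrm{const}\cdot\int|\hat\mu(\xi)|^2|\xi|^{t'-d}d\xi$.

Fix a clopen set $V\subset\Sigma$ and $p\ge1$. Put $U=V\cap\bigcup_{n\ge p}U_n$, which is open. Let $\mathcal K$ be the set of bounded Borel functions $F\ge0$ such that $\pi(F\nu)$ is a norm limit of measures $\pi(F'\nu)$, with $F'\ge0$ locally constant and supported in $U$.

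The set $\mathcal K$ is a convex cone. It is closed under bounded $\nu$-almost everywhere convergence, by dominated convergence. In particular it contains every bounded $F\ge0$ vanishing off $U$.

We claim that $\mathcal K$ contains every bounded $F\ge0$ vanishing off $V$. Every weak limit point of $(\mu_n)$ has the form $G\nu$ with $0\le G\le1$. Let $F\ge0$ be locally constant and supported in $V$. By (3.3), a subsequence of $\pi(F\mu_n)$ converges to $\pi(FG\nu)$ weakly in the Hilbert space. Closed convex sets are weakly closed, so $FG\in\mathcal K$. This extends to all bounded Borel $F\ge0$ vanishing off $V$. By (R), countably many of the sets $\{G>0\}$ cover $\nu$-almost all of $\Sigma$. The claim follows.

Starting from $F_0=1$, the claim lets us choose locally constant functions $F_p\ge0$ with

$$\{F_p>0\}\subset\{F_{p-1}>0\}\cap\bigcup_{n\ge p}U_n,\qquad\|\pi(F_p\nu)-\pi(F_{p-1}\nu)\|\le4^{-p}\|\pi\nu\|.$$

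The masses of $F_p\nu$ are bounded because the energies are. A weak limit point is supported in $\limsup_nU_n$, and its projection is non-zero and has finite $t'$-energy. Let $t'\to s$ along a sequence. ∎

**A criterion for (R).** Suppose that for each $\eta>0$ there are a constant $C$ and random words $g_n$, defined for infinitely many $n$, such that

$$\begin{gathered}n\le|g_n|\le n+C,\qquad\mathbb P(g_n=g)\le C\nu[g]\ \text{ for all }g,\\ \mathbb P([g_n]\subset[u])\to\nu[u]\ \text{ for all }u,\qquad\mathbb P(g_n\text{ is rich})\ge1-\eta.\end{gathered}\tag{3.4}$$

Then (R) holds. Indeed, for clopen $X'$ we get $\sum_{l=n}^{n+C}\nu(X'\cap\mathcal R_l)\ge(\nu(X')-\eta-o(1))/C$. Take $\eta=\nu(X)/2$, and then take $X'$ sufficiently close to $X$.

## 4. A subsystem and a uniform Frostman estimate

Fix a non-integer $s\in(0,d)$ with $\mathcal P(s,0)>0$. Put $k=\lfloor s\rfloor$ and fix $s'\in(0,s)$.

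We identify a $j$-dimensional subspace $E$ with a unit vector in $\wedge^j\mathbb R^d$, up to sign. Let $J(E,u)=|\wedge^jT_u^*E|$ be the Jacobian of $T_u^*$ on $E$. Then $J(E,uv)=J(E,u)J(T_u^*E,v)$.

Let $\mathbf E=(E_1,\dots,E_d)$ with $\dim E_j=j$. Call $v$ **$\epsilon$-aligned** with $\mathbf E$ if

$$|\wedge^jT_v\,x|\le\epsilon\,\phi^j(v)|x|\quad\text{for all }j\text{ and all }x\perp E_j\text{ in }\wedge^j\mathbb R^d.$$

If in addition $(u,v)$ is $K$-coherent, then $uv$ is $K\epsilon$-aligned with $\mathbf E$.

We pass to a dominated subsystem, as in [MS].

**Lemma 4.1.** *There are $\kappa\in(0,\kappa_0)$, a set $\Gamma$ of words of equal length, a Bernoulli measure $\beta$ on $\Gamma^{\mathbb N}$, and $j$-dimensional subspaces $e_j$ with the following properties. Put $\mathcal E_j=\{E:|\langle E,e_j\rangle|>\kappa\}$. For $u\in\Gamma^n$ and $E\in\mathcal E_j$,*

$$T_u^*\mathcal E_j\subset\mathcal E_j,\quad\operatorname{diam}T_u^*\mathcal E_j\lesssim2^{-n},\quad J(E,u)\asymp\phi^j(u),\quad\beta[u]\le2^{-n}\phi^s(u).$$

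*For $g_0\in\Gamma$, the map $T_{g_0}^*$ fixes some $E_j^0\in\mathcal E_j$, and $g_0^n$ is $O(2^{-n})$-aligned with $\mathbf E^0=(E^0_j)_j$.*

*Proof.* Let $\kappa=\min(\kappa_0,\kappa_1)/2$ and let $\epsilon$ be small. Extend every word of length $m$ as in Lemma 2.1(b). Sort the extensions into boundedly many classes, according to their length and the approximate values of $x_j,y_j$.

Since $\sum_{|u|=m}\phi^s(u)\to\infty$, for large $m$ some class $\Gamma$ has $\sum_{g\in\Gamma}\phi^s(g)\ge4/\kappa$. For $g\in\Gamma$, the operator $\wedge^jT_g^*/\phi^j(g)$ is within $3\epsilon$ of a fixed operator $\langle\cdot,e_j\rangle e_j'$, where $|\langle e_j,e_j'\rangle|\ge2\kappa$.

Consider the cone $\{x:|\langle x,e_j\rangle|\ge\kappa|x|\}$. For small $\epsilon$, each $\wedge^jT_g^*$ maps it into its interior and contracts projective distances in it by a factor $1/2$. It also multiplies lengths in the cone by at least $\frac\kappa2\phi^j(g)$.

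By bounded distortion, $\wedge^jT_u^*$ multiplies all lengths in the cone by comparable factors. The cone contains a basis, so these factors are $\asymp\phi^j(u)$. Testing against this basis also gives the alignment of $g_0^n$.

Finally, take $\beta[g]$ proportional to $\phi^s(g)$. Then $\beta[g]\le\frac\kappa4\phi^s(g)$, while $\phi^s(g_1\cdots g_n)\ge\prod_l\frac\kappa2\phi^s(g_l)$. ∎

Fix $g_0\in\Gamma$, and let $\Gamma^*$ be the set of finite words over $\Gamma$. The lemma gives $\phi^j(uv)\asymp\phi^j(u)\phi^j(v)$ on $\Gamma^*$. In Sections 4 and 5, lengths and prefixes of words over $\Gamma$ refer to the alphabet $\Gamma$. Estimate (2.2) remains valid with this convention, with different constants.

We now remove some sequences from $\Gamma^{\mathbb N}$. Each removal condition involves only a short window of letters and a coarse approximation of $a$.

Fix an integer $C_1\ge3$ such that $\alpha_d(v)\ge2^{-C_1p/2}$ for all $p\ge1$ and $v\in\Gamma^{2p+1}$. Let $p$ be large, $a\in2D_0$ and $\omega\in\Gamma^{\mathbb N}$. Let $u^-$ consist of the $C_1p$ letters of $\omega$ ending at position $p^2$, and let $u^+$ consist of the next $C_1p$ letters. Let $\hat a$ be the centre of the dyadic cube of side $2^{-C_1p}$ containing $a$. For $t\in\{1,\dots,k\}\cup\{s\}$ put $E=T_{u^-}^*E^0_{\lceil t\rceil}$ and

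$$Z_{p,t}(a,\omega)=\sum_{v\in\Gamma^{2p+1}}\frac{\beta[v]}{\phi^t(v)}\,\mathbf 1\big\{P_Ef^{\hat a}_{u^+}(0)\in P_Ef_v^{\hat a}(B_{2R})\big\}.$$

For $n=(p+C_1)^2$, let $\mathrm{Bad}_n(a)=\{\omega:\max_tZ_{p,t}(a,\omega)>2^{\sqrt p}\}$. For other $n$, let $\mathrm{Bad}_n(a)=\emptyset$. Put

$$Y_{n_0}(a)=\Gamma^{\mathbb N}\setminus\bigcup_{n\ge n_0}\mathrm{Bad}_n(a).$$

Call a word $w$ over the original alphabet **admissible** if $|\wedge^jT_w\,e_j|>\kappa\phi^j(w)$ for all $j$.

**Lemma 4.2.**

(a) *For $n=(p+C_1)^2$, we have $\int_{2D_0}\beta(\mathrm{Bad}_n(a))\,da\lesssim2^{-\sqrt p}$.*

(b) *For every $a\in2D_0$, every admissible $w$ and every Borel set $X\subset Y_{n_0}(a)$,*
$$\mathcal H^{s'}_\infty(f_w\pi_aX)\gtrsim_{n_0}\beta(X)\,\phi^s(w).$$

*Proof.* (a) Fix $\omega$ and put $j=\lceil t\rceil$. The event in the indicator implies $P_E(\Pi_{u^+}-\Pi_v)a\in P_ET_vB_{3R}$. Let $u$ be the common prefix of $u^+$ and $v$. By (2.2), the set of such $a$ has measure

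$$\lesssim\phi^j(v)/J(E,u)\lesssim\phi^t(v)/\phi^t(u).$$

This bound is trivial if $u=v$. Summing over the prefixes $u$ of $u^+$ gives $\int Z_{p,t}\,da\lesssim\sum_u\beta[u]/\phi^t(u)\le2$. Apply Markov's inequality.

(b) Let $F_j$ be the subspace $T_we_j$. Admissibility gives $T_w^*F_j\in\mathcal E_j$ and $J(F_j,w)\ge\kappa\phi^j(w)$. Hence, for $u\in\Gamma^*$,

$$\phi^j(wu)\asymp J(F_j,wu)\asymp\phi^j(w)\phi^j(u).\tag{4.1}$$

So the least singular value of $T_{wu}^*$ on $F_j$ is $\gtrsim\alpha_j(wu)$. Equivalently, with $E'=T_{wu}^*F_j$,

$$|P_{E'}y|\lesssim|T_{wu}y|/\alpha_j(wu)\qquad(y\in\mathbb R^d).\tag{4.2}$$

Fix a ball $B$ of radius $\rho\le1$. For $u\in\Gamma^{p^2}$ put

$$m(u)=\beta\big(X\cap(f_w\pi)^{-1}B\mid[u]\big),\qquad\Theta(u)=\min_{0\le t\le s}\frac{\rho^t}{\phi^t(wu)}.$$

The minimum is attained at $t=\min(s,\#\{j:\alpha_j(wu)>\rho\})$. For this $t$, (4.1) gives $\Theta(uv)\lesssim\Theta(u)/\phi^t(v)$. Since $m(u)=\sum_{v\in\Gamma^{2p+1}}\beta[v]m(uv)$, we get

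$$\frac{m(u)}{\Theta(u)}\lesssim\lambda(u)\max_v\frac{m(uv)}{\Theta(uv)},\qquad\lambda(u)=\sum_{v:\,m(uv)>0}\frac{\beta[v]}{\phi^t(v)}.\tag{4.3}$$

We always have $\lambda(u)\le(\#\Gamma)^{2p+1}$, and $\lambda(u)\le1$ if $t=0$.

Suppose that $t>0$, that $p$ is large in terms of $n_0$, and that $\alpha_j(wu)>2^{C_1p}\rho$ for $j=\lceil t\rceil$. We show that $\lambda(u)\le2^{\sqrt p}$. We may assume that $X\cap[u]$ contains some $\omega$ with $f_w\pi\omega\in B$. If $m(uv)>0$, choose $\omega'\in[uv]$ with $f_w\pi\omega'\in B$. By (4.2),

$$|P_{E'}(f_u^{-1}\pi\omega-f_u^{-1}\pi\omega')|\lesssim2^{-C_1p}.$$

Replace $E'$ by $T_{u^-}^*E_j^0$, replace $a$ by $\hat a$, and replace $f_u^{-1}\pi\omega$ by $f_{u^+}(0)$. The total error is $O(2^{-C_1p})$, which is less than $R\alpha_d(v)$. So $v$ is counted in $Z_{p,t}(a,\omega)$. Hence $\lambda(u)\le Z_{p,t}(a,\omega)\le2^{\sqrt p}$.

Each step divides all singular values by at least $2^{2p+1}$. So along any sequence there are at most $dC_1$ values of $p$ at which some $\alpha_j(wu)$ lies in $(\rho,2^{C_1p}\rho]$. At these steps, and at the first $O_{n_0}(1)$ steps, we use the trivial bound on $\lambda(u)$.

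At $p_1=\lceil\sqrt{\log_2(1/\rho)}\rceil$ we have $\Theta=1\ge m$. Iterating (4.3) therefore gives

$$\beta(X\cap(f_w\pi)^{-1}B)\lesssim_{n_0}e^{Cp_1^{3/2}}\frac{\rho^s}{\phi^s(w)}\lesssim\frac{\rho^{s'}}{\phi^s(w)}.$$

The final bound is trivial for $\rho>1$. Apply the mass distribution principle. ∎

**Corollary 4.3.** *For almost every $a$, we have $\mathcal H^{s'}_\infty(f_u\Lambda_a)\gtrsim_a\phi^s(u)$ for all words $u$.*

*Proof.* By Lemma 4.2(a), for almost every $a$ some $Y_{n_0}(a)$ has positive $\beta$-measure. By Lemma 2.1(a), $uc$ is admissible for some $c\in\mathcal C$. Apply Lemma 4.2(b). ∎

## 5. Slicing along a prescribed plane

Assume $k\ge1$, except in Proposition 5.5. Fix a probability measure $\mathfrak m$ with a smooth density supported in $B_1$.

Let $\mathsf L=x+E^\perp$ be an affine plane, where $\dim E=k$ and $x\in E$. Let $\Phi^a_q(\mathsf L)$ be the density at $x$ of the measure $P_E\sum_{u\in\Gamma^q}\beta[u]f^a_u\mathfrak m$. For fixed $E$ we regard $\Phi_q^a$ as a function on $E$. A change of variables gives

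$$\Phi^a_{l+q}(\mathsf L)=\sum_{u\in\Gamma^l}\frac{\beta[u]}{J(E,u)}\,\Phi_q^a(f_u^{-1}\mathsf L).\tag{5.1}$$

The plane $f_u^{-1}\mathsf L$ is orthogonal to $T_u^*E$. For $a\in3D_0$, the function $\Phi_q^a(\mathsf L)$ vanishes unless $\mathsf L$ meets $B_R$, and it is $e^{O(q+1)}$-Lipschitz in $(a,\mathsf L)$.

The first lemma is a version of the usual $L^2$ transversality argument (compare [JPS, PS]).

**Lemma 5.1.** *Uniformly in $E\in\mathcal E_k$, we have $\int_{2D_0}\|\Phi^a_{q+1}-\Phi^a_q\|_{L^2(E)}^2\,da\lesssim2^{-q/2}$.*

*Proof.* It suffices to bound the expectation when $a$ is a standard Gaussian vector. Let $y,y'$ be independent with law $\mathfrak m$. For $p,p'\in\{q,q+1\}$,

$$\mathbb E\langle\Phi_p,\Phi_{p'}\rangle=\sum_{u\in\Gamma^p,\,u'\in\Gamma^{p'}}\beta[u]\beta[u']H(u,u'),$$

where $H(u,u')$ is the density at $0$ of $P_E(f^a_uy-f^a_{u'}y')$.

Let $v$ be the common prefix of $u|_q$ and $u'|_q$, and write $u=v\bar u$ and $u'=v\bar u'$. Then $J(E,v)H(u,u')$ is the density at $0$ of

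$$P_{T_v^*E}\big((\Pi_{\bar u}-\Pi_{\bar u'})a+T_{\bar u}y-T_{\bar u'}y'\big).$$

If $|v|=q$, this density is bounded because $y$ has bounded density. If $|v|<q$, the first term is a uniformly non-degenerate Gaussian by (2.2). Deleting $y$, $y'$ and the $(q+1)$-st letters then changes the density by $O(2^{|v|-q})$. In both cases

$$H(u,u')=H_0(u|_q,u'|_q)+O\big(2^{|v|-q}/\phi^k(v)\big)$$

for some function $H_0$. The terms $H_0$ cancel in $\mathbb E\|\Phi_{q+1}-\Phi_q\|^2$. What remains is $\lesssim\sum_{|v|\le q}2^{|v|-q}\beta[v]^2/\phi^k(v)\le(q+1)2^{-q}$. ∎

Lemma 5.1 averages over all translates of the plane. The next proposition removes that average.

**Proposition 5.2.** *There are a function $\Xi\in L^1(2D_0)$ with $\Xi\ge1$ and, for all large $n_0$, functions $\mathrm{Err}^a_{n_0}(\mathsf L)\ge0$, such that the following hold for every $E\in\mathcal E_k$.*

(a) *On planes orthogonal to $E$ we have $\sum_{n\ge n_0}|\Phi^a_{n+1}-\Phi^a_n|\le\mathrm{Err}^a_{n_0}$. For every compact $\Omega\subset E$,*
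$$\beta\{\omega\in Y_{n_0}(a):P_E\pi_a\omega\in\Omega\}\ge\int_\Omega(\Phi^a_{n_0}-\mathrm{Err}^a_{n_0})_+(x+E^\perp)\,dx.$$

(b) *Let $D\subset D_0$ be a ball of radius $\delta$, and let $x:\mathbb R^{dN}\to E$ be affine. Suppose that for every $u\in\Gamma^*$, the $k$ singular values of the linear part of $a\mapsto x(a)-P_Ef_u^a(0)$ lie in $[1/(K\delta),K/\delta]$. Then*
$$\mathbb E_D\big[\mathrm{Err}^a_{n_0}(x(a)+E^\perp)^{1/2}\big]\lesssim_Kn_0^{-1}(\mathbb E_{2D}\Xi)^{1/2}.$$

*Proof.* For large $n$ put $q=\lfloor\sqrt n\rfloor$ and $\epsilon=2^{-\lfloor n/2\rfloor}$. Write each $u\in\Gamma^{n-q}$ as $u'u''$ with $|u'|=\lfloor n/2\rfloor$. Membership in $\mathrm{Bad}_n(a)$ depends only on the letters in the positions of $u''$ and on the dyadic cube of side $\epsilon$ containing $a$. Define

$$F^a_{n,u''}=|\Phi^a_{q+1}-\Phi^a_q|+\mathbf 1_{\mathrm{Bad}_n(a)}(u'')\,\Phi^a_q,$$

$$\Delta_n^a(\mathsf L)=\sum_{u\in\Gamma^{n-q}}\frac{\beta[u]}{J(E,u)}F^a_{n,u''}(f_u^{-1}\mathsf L),\qquad\mathrm{Err}^a_{n_0}=\sum_{n\ge n_0}\Delta^a_n,$$

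$$\bar F_n(a)=\sum_{u''}\beta[u'']\,\|F^a_{n,u''}\|_{L^1(T_{u''}^*E^0_k)},\qquad\Xi=1+\sum_nn^4\bar F_n.$$

By Lemmas 4.2(a) and 5.1, $\int_{2D_0}\bar F_n$ decays faster than any power of $n$. So $\Xi$ is integrable.

(a) The first claim follows from (5.1). For the second, let $\Psi_n$ be defined like $\Phi_n$, but using only those $u\in\Gamma^n$ whose cylinders avoid $\bigcup_{n_0\le l<n}\mathrm{Bad}_l(a)$.

Each $\mathrm{Bad}_l(a)$ with $l\le n$ is a union of cylinders of length $n-q$. Grouping terms as in (5.1) therefore gives $\Psi_{n+1}\ge\Psi_n-\Delta_n$. Since $\Psi_{n_0}=\Phi_{n_0}$, we get $\Psi_n\ge(\Phi_{n_0}-\mathrm{Err}_{n_0})_+$ for all $n\ge n_0$. The measures $\Psi_n\,dx$ converge weakly to $P_E\pi_a(\beta|_{Y_{n_0}(a)})$, and the claim follows.

(b) Put $\mathsf L(a)=x(a)+E^\perp$. Tile $D$ by dyadic cubes $Q\subset2D$ whose side is $\asymp\delta\epsilon$ and at most $\epsilon$.

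Suppose that the term $u$ of $\Delta^a_n(\mathsf L(a))$ is non-zero somewhere on $Q$. At that parameter $\mathsf L(a)$ meets $f_{u'}(B_R)$. Hence, throughout $Q$,

$$|x(a)-P_Ef^a_{u'}(0)|\le C_K\epsilon.\tag{5.2}$$

Let $V(a)$ be $\epsilon^{-k}$ times the $\beta$-measure of the words $u'$ satisfying (5.2). On $2D$, each of the maps $a\mapsto x(a)-P_Ef^a_{u'}(0)$ has a law with bounded density. So $\mathbb E_{2D}V\lesssim_K1$.

Write $f_u^{-1}\mathsf L(a)=\xi(a)+(T_u^*E)^\perp$ with $\xi(a)\in T_u^*E$. For $a$ uniform on $Q$, the vector $x(a)-P_Ef_u^a(0)$ has density $\lesssim_K\epsilon^{-k}$. So $\xi(a)$ has density $\lesssim_K\epsilon^{-k}J(E,u)$.

Fix any $a'\in Q$. In $F^a_{n,u''}$, replace the superscript $a$ by $a'$. Then integrate in $\xi$, and replace $T_u^*E$ by $T_{u''}^*E^0_k$. By the Lipschitz bound, the two replacements change the integral by $e^{O(\sqrt n)}2^{-n/3}\lesssim n^{-4}$. Thus

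$$\mathbb E_Q\frac{F^a_{n,u''}(f_u^{-1}\mathsf L(a))}{J(E,u)}\lesssim_K\epsilon^{-k}\,\mathbf 1\{\text{(5.2) holds at }a'\}\Big(\|F^{a'}_{n,u''}\|_{L^1(T^*_{u''}E^0_k)}+n^{-4}\Big).$$

The indicator depends only on $u'$, and the bracket depends only on $u''$. Summing against $\beta[u]=\beta[u']\beta[u'']$ gives

$$\mathbb E_Q\Delta^a_n(\mathsf L(a))\lesssim_Kn^{-4}V(a')\,\Xi(a')\qquad\text{for every }a'\in Q.$$

Take square roots and use Jensen's inequality. Then average over $a'$ and $Q$, and apply Cauchy–Schwarz:

$$\mathbb E_D\big[\Delta^a_n(\mathsf L(a))^{1/2}\big]\lesssim_Kn^{-2}\,\mathbb E_{2D}\big[(V\Xi)^{1/2}\big]\lesssim_Kn^{-2}(\mathbb E_{2D}\Xi)^{1/2}.$$

Sum over $n\ge n_0$. ∎

We now pass from slices to balls. A **configuration** is a triple $(\mathbf E,w,\zeta_0)$ with $\zeta_0\in\Sigma\setminus[w]$ and $T_w^*E_j\in\mathcal E_j$ for all $j$. It defines the plane

$$\mathsf L(a)=(f^a_w)^{-1}(\pi_a\zeta_0+E_k^\perp)=x(a)+E'^\perp,\qquad x(a)\in E'=T_w^*E_k.$$

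For $u\in\Gamma^*$ we have

$$x(a)-P_{E'}f_u^a(0)=P_{E'}T_w^{-1}(\Pi_{\zeta_0}-\Pi_{wu})a.\tag{5.3}$$

By (2.2), Proposition 5.2(b) applies with $D=D_0$ and with $K$ depending only on $w$. In particular $\lim_n\Phi_n^a(\mathsf L(a))$ exists for almost every $a$. Let $\mathcal G(\mathbf E,w,\zeta_0)$ be the set of $a\in D_0$ where this limit exists and is positive.

**Lemma 5.3.** *Fix a configuration and $\eta>0$. There are $\epsilon>0$, a constant $C$ and a neighbourhood of $\zeta_0$ with the following property. Let $v$ be $\epsilon$-aligned with $\mathbf E$, let $\zeta$ lie in the neighbourhood, and put $r=\alpha_{k+1}(v)$. Then for all $a\in\mathcal G(\mathbf E,w,\zeta_0)$ outside a set of measure $\eta$,*

$$\mathcal H_\infty^{s'}\big(f_i(\Lambda_a\cap B(\pi_a(v\zeta),Cr))\big)\ge C^{-1}r^s\,\frac{\phi^s(iv)}{\phi^s(v)}$$

*for every word $i$ such that $iv$ is $\epsilon$-aligned with $\mathbf E$.*

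*Proof.* Choose $\gamma>0$ such that, for all large $n_0$, we have $\Phi^a_{n_0}(\mathsf L(a))\ge3\gamma$ on $\mathcal G$ outside a set of measure $\eta/2$. Fix $n_0$ large in terms of $w,\gamma,\eta$.

Let $E$ be the span of the first $k$ right singular vectors of $T_v$. It is within $O(\epsilon)$ of $E_k$. Put $\Omega=\{y\in E:|T_vy|\le\epsilon r\}$. Then $\Omega\subset B_\epsilon$ and

$$|\Omega|\asymp\epsilon^kr^k/\phi^k(v)=\epsilon^kr^s/\phi^s(v).$$

For $y\in\Omega$ let $\mathsf L_y(a)=f_w^{-1}(\pi_a\zeta+y+E^\perp)$. If $\epsilon$ and the neighbourhood are small, then $\Phi_{n_0}^a(\mathsf L_y(a))\ge2\gamma$ whenever $\Phi^a_{n_0}(\mathsf L(a))\ge3\gamma$.

Proposition 5.2(b) applies to each $\mathsf L_y$ with the same $K$. By Markov's inequality and Fubini's theorem, outside a set of $a$ of measure $O_w(n_0^{-1}\gamma^{-1/2})\le\eta/2$, we have $\mathrm{Err}^a_{n_0}(\mathsf L_y(a))\le\gamma$ for at least half of the $y\in\Omega$. For $a\in\mathcal G$ outside both exceptional sets, Proposition 5.2(a) shows that

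$$X=\{\omega\in Y_{n_0}(a):P_E(\pi(w\omega)-\pi\zeta)\in\Omega\}$$

has $\beta(X)\gtrsim|\Omega|$. Since $T_v$ has norm $r$ on $E^\perp$, we have $f_{vw}\pi X\subset B(\pi(v\zeta),(1+2R)r)$.

If $iv$ is $\epsilon$-aligned, then

$$\frac{|\wedge^jT_{ivw}\,e_j|}{\phi^j(ivw)}=\frac{|\langle\wedge^jT_w^*E_j,e_j\rangle|}{J(E_j,w)}+O_w(\epsilon).$$

So $ivw$ is admissible when $\epsilon$ is small. Apply Lemma 4.2(b) to $ivw$ and $X$. ∎

**Lemma 5.4.** *Almost all of $D_0$ is covered by countably many sets $\mathcal G(\mathbf E^0,w,\zeta_0)$ with $w\in\Gamma^*$ and $\zeta_0\in\Gamma^{\mathbb N}$.*

*Proof.* Put $E=E_k^0$. By Lemma 5.1, for almost every $a$ and every $w\in\Gamma^*$, the limit

$$\rho_w(x)=\frac{\beta[w]}{J(E,w)}\lim_q\Phi_q^a\big(f_w^{-1}(x+E^\perp)\big)$$

exists almost everywhere and in $L^2(E)$. It is the density of $P_E\pi_a(\beta|_{[w]})$. Moreover $\int_{D_0}\|\rho_w\|_2^2\,da\lesssim\beta[w]^2/\phi^k(w)\le2^{-|w|}\beta[w]$.

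So for almost every $a$ we have $\sum_{w\in\Gamma^l}\|\rho_w\|_2^2\to0$, while $\sum_{w\in\Gamma^l}\rho_w$ is a fixed non-zero function. Hence $\int\rho_w\rho_{w'}>0$ for some $w\ne w'$ of equal length. This means that $a\in\mathcal G(\mathbf E^0,w,\zeta_0)$ for a $\beta$-positive set of $\zeta_0\in[w']$.

By Fubini's theorem, every subset of $D_0$ of positive measure meets one of the sets $\mathcal G$ in positive measure. The lemma follows by exhaustion. ∎

**Proposition 5.5.** *Let $k\ge0$. For all $K$ and $\eta>0$ there are a word $h$ and a constant $C$ with the following property. Let $v$ be a word, let $\zeta\in[vh]$, and put $r=\alpha_{k+1}(v)$. Then for all $a\in D_0$ outside a set of measure $\eta$,*

$$\mathcal H^{s'}_\infty\big(f_i(\Lambda_a\cap B(\pi_a\zeta,Cr))\big)\ge C^{-1}\phi^s(i)\,r^s$$

*for every word $i$ such that $(i,v,h)$ is $K$-coherent.*

*Proof.* If $k=0$, the ball contains $f_v\Lambda_a$, and Corollary 4.3 suffices.

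Let $k\ge1$. By Lemma 5.4, finitely many configurations $(\mathbf E^0,w_l,\zeta_l)$, $1\le l\le L$, cover $D_0$ up to measure $\eta/2$. For large $n$ put

$$h=g_0^n\,\zeta_1|_n\;g_0^n\,\zeta_2|_n\cdots g_0^n\,\zeta_L|_n\in\Gamma^*.$$

Fix $l$ and write $h=h'g_0^nh''$, where $h''$ begins with $\zeta_l|_n$. If $(u,h)$ is $K$-coherent, then

$$\phi^j(uh'g_0^n)\,\phi^j(h'')\ge\phi^j(uh)\gtrsim K^{-1}\phi^j(uh')\,\phi^j(g_0^n)\,\phi^j(h'').$$

So $uh'g_0^n$ is $O(K2^{-n})$-aligned with $\mathbf E^0$. If $(i,v,h)$ is $K$-coherent, this applies to both $u=v$ and $u=iv$.

For each $l$, apply Lemma 5.3 to the word $vh'g_0^n$, with $\eta/(2L)$ in place of $\eta$. The constant $C$ may depend on $h$, so the proposition follows. ∎

## 6. Proofs of the theorems

### Upper bounds

By (2.1), $\mathcal H^s_\infty(f_uB(z,r))\lesssim\phi^s(u)r^s$. If $\mathcal P(s,s\psi)<0$, these bounds, with $r=\sup_{[u]}e^{-S_{|u|}\psi}$, are summable over all words $u$. Hence $\dim_HW_a(z,\psi)\le s_0$.

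The same bound holds for $\mathrm{Rec}_a(\psi)$, because $|y-f_uy|<r$ implies $|y-\pi(u^\infty)|\le2r$.

In the plane, $\Lambda_a\cap B(z,r)$ lies in a rectangle with sides $2r$ and $\operatorname{wid}(\Lambda_a\cap B(z,r))$. So its image under $f_u$ has $s$-content $\lesssim_\epsilon\phi^s(u)r^{b_z(s)-\epsilon}$. This gives the upper bound in Theorem C.

### Set-up for the lower bounds

Take rationals $0<s'<s<d$ and $b>0$, with $s\notin\mathbb Z$ and $\mathcal P(s,b\psi)>0$. Choose a locally constant, rational-valued $\psi'>\psi$ with $P_0=\mathcal P(s,b\psi')>0$. There are only countably many such data, so the exceptional sets below do not depend on $\psi$.

Let $\nu$ be the Gibbs measure (2.3) for $(s,b\psi')$. It satisfies (3.1) with exponent $s$, and hence with exponent $s'$. Put $\tau=\int\psi'd\nu$ and $r_n=e^{-n\tau}$.

Let $\mathcal I$ consist of the words $i$, of any length $n$, such that $|S_n\psi'-n\tau|\le\epsilon_nn$ on $[i]$. Here $\epsilon_n\to0$ so slowly that the words of length $n$ in $\mathcal I$ have total $\nu$-measure tending to $1$. For $i\in\mathcal I$ of large length $n$,

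$$\nu[i]\le e^{-nP_0/2}\phi^s(i)\,r_n^b,\qquad6r_n<e^{-S_n\psi}\text{ on }[i].\tag{6.1}$$

We shall apply Theorem 3.1 to these data, with exponent $s'$.

Call $z$ **$b$-thick** if there are a constant $C$ and arbitrarily small $r$ such that, for every word $i$, some $c\in\mathcal C$ satisfies

$$\mathcal H^{s'}_\infty\big(f_{ic}(\Lambda_a\cap B(z,r))\big)\ge C^{-1}\phi^s(i)\,r^b.$$

**Lemma 6.1.** *Fix $\zeta$. For almost every $a$, if $\pi_a\zeta$ is $b$-thick, then $\dim_HW_a(\pi_a\zeta,\psi)\ge s'$.*

*Proof.* Take $\zeta_i=\zeta$ for all $i$. For $r$ as in the definition, let $n$ be maximal with $r_{n+\max_{\mathcal C}|c|}\ge r$. Let $g_n=ic$, where $i$ is a $\nu$-random word of length $n$ and $c$ is given by thickness. By (2.3) and (6.1), the criterion (3.4) holds. By (6.1) again, $\pi_a(\limsup_nU_n)\subset W_a(\pi_a\zeta,\psi)$. ∎

Let $v$ be a prefix of $\zeta$, let $z=\pi_a\zeta$, and let $c$ connect $i$ to $v$. For almost every $a$, Corollary 4.3 gives

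$$\mathcal H^{s'}_\infty\big(f_{ic}(\Lambda_a\cap B(z,2R\alpha_1(v)))\big)\gtrsim_a\phi^s(i)\,\phi^s(v).\tag{6.2}$$

In particular, if $s<1$, then every centre is $s$-thick.

### Proof of Theorem A

Let $s<s_0(\psi)$ and $b=s$. By Lemma 6.1, it suffices to show that $\pi_a\zeta$ is $s$-thick for almost every $a$. For $s<1$ this follows from (6.2), for arbitrary $\zeta$.

Let $\zeta$ be transitive with constant $K$. Take $h$ from Proposition 5.5, applied with $K/\kappa_0$ and $\eta$. There are infinitely many prefixes $vh$ of $\zeta$ with $(v,h)$ $K$-coherent. If $c$ connects $i$ to $vh$, then $(ic,v,h)$ is $K/\kappa_0$-coherent.

By Fatou's lemma, outside a set of $a$ of measure at most $\eta$, the conclusion of Proposition 5.5 holds for infinitely many of these $v$. For such $a$ the centre is $s$-thick. Let $\eta\to0$, and then let $s'\to s_0$. ∎

### Proof of Theorem B

Let $s<s_0(\psi)$ and $b=s$, and take $\zeta_i=i^\infty$. If $i\omega\in U_n$ with $|i|=n$, then $|\pi\omega-\pi(i\omega)|<6r_n$. So $\pi_a(\limsup_nU_n)\subset\mathrm{Rec}_a(\psi)$, and it suffices to verify (3.4) for almost every $a$.

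By Kingman's theorem, $-\frac1n\log\phi^j(\omega|_n)$ converges $\nu$-almost surely for each $j$. Let $\chi>0$ be the resulting limit of $-\frac1n\log\alpha_{k+1}(\omega|_n)$. Choose an integer $p\ge0$ and $x\in(0,1)$ with

$$\tau<(p+x)\chi<\tau+P_0/(2s).$$

Given a word $h$, let $i_1,i_2$ be independent $\nu$-random words of lengths $\lfloor xn\rfloor$ and $n-\lfloor xn\rfloor$. Put

$$g=g_n=i_1c_1hc_2i_2c_3.$$

Here $c_1$ connects $i_1$ to $h$, and $c_2$ connects $i_1c_1h$ to $i_2$. The word $c_3$ is given by Lemma 2.1(b), with $\epsilon$ small in terms of $p$. The first three conditions of (3.4) hold by construction and (2.3). In particular $g\in\mathcal I$ with probability tending to $1$.

Put $v=g^pi_1c_1$, so that $g^\infty\in[vh]$. For some $K$ depending on $p$ but not on $h$,

$$\phi^j(gvh)\,\phi^j(i_2)\ge\phi^j(g^{p+2})\ge K^{-1}\phi^j(g)\cdot\phi^j(g)^p\phi^j(i_1)\cdot\phi^j(h)\,\phi^j(i_2).$$

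Since $\phi^j(v)\le\phi^j(g)^p\phi^j(i_1)$, the triple $(g,v,h)$ is $K$-coherent. The same inequality shows that $\phi^j(v)\asymp\phi^j(g)^p\phi^j(i_1)$. Hence $r=\alpha_{k+1}(v)=e^{-(p+x)\chi n+o(n)}$ in probability.

Now take $h$ from Proposition 5.5, applied with $K$ and $\eta$. By (6.1) and the choice of $p+x$, with probability tending to $1$ we have

$$Cr\le r_{|g|}\qquad\text{and}\qquad C^{-1}\phi^s(g)r^s\ge\nu[g].$$

Each such $g\in\mathcal I$ is rich for all $a$ outside a set of measure $\eta$. By Fubini's theorem and Fatou's lemma,

$$\int_{D_0}\liminf_n\mathbb P(g_n\text{ is not rich for }a)\,da\le\eta.$$

Letting $\eta$ run through a summable sequence gives (3.4) for almost every $a$. ∎

### Proof of Theorem C

For exponents $s<1$, the lower bound follows from (6.2) and Lemma 6.1. So let $1<s'<s<2$ with $\mathcal P(s,0)>0$. Put $v_m=\zeta|_m$ and

$$\mathrm{gap}_m(a)=\operatorname{dist}\big(\pi_a\zeta,\ \pi_a([v_m]\setminus[v_{m+1}])\big)/\alpha_1(v_m).$$

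**Case 1: $\liminf_m\mathrm{gap}_m(a)>0$.** Since $z$ has only one coding, $\inf_m\mathrm{gap}_m(a)>0$. So for some $C$ and all $m$,

$$\Lambda_a\cap B(z,\alpha_1(v_m)/C)\subset f_{v_m}\Lambda_a\subset B(z,C\alpha_1(v_m)).$$

The set $\Lambda_a$ is not a point, so by irreducibility it does not lie in a line. Thus $\operatorname{wid}f_{v_m}\Lambda_a\asymp\alpha_2(v_m)$, and $\theta(z)=\theta_\zeta$. By (6.2), $z$ is $b$-thick for every $b>b_z(s)$. Lemma 6.1 gives the lower bound.

**Case 2: $\liminf_m\mathrm{gap}_m(a)=0$.** We show that $z$ is $s$-thick for almost every such $a$. This suffices. Indeed, thickness gives $r^s\lesssim r\operatorname{wid}(\Lambda_a\cap B(z,r))^{s'-1}$ for arbitrarily small $r$. Letting $s'\to s$ yields $\theta(z)=1$, and Lemma 6.1 gives the lower bound.

If $\alpha_2(v_m)/\alpha_1(v_m)\not\to0$, thickness follows from (6.2). So assume that this ratio tends to $0$. Suppose that the set $X\subset D_0$ of parameters in Case 2 for which $z$ is not $s$-thick has positive measure.

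Choose $a_0\in X$ in the interior of $D_0$ such that $a_0$ is a density point of $X$, a Lebesgue point of $\Xi$, and $\sup_n\|\Phi_n^{a_0}\|_{L^2(E_1^0)}<\infty$. The last condition holds almost everywhere by Lemma 5.1.

Pass to a subsequence of $m$ along which $\mathrm{gap}_m(a_0)\to0$, $\sigma^m\zeta\to\zeta_0$, and the top right singular vector of $T_{v_m}$ tends to a unit vector $\xi$. By compactness there is $\omega\in\Sigma$, with first letter different from that of $\zeta_0$, such that

$$\langle\xi,\pi_{a_0}\omega-\pi_{a_0}\zeta_0\rangle=0.\tag{6.3}$$

Put $\mathbf E=(\mathbb R\xi,\mathbb R^2)$. Along the subsequence, $v_m$ is $o(1)$-aligned with $\mathbf E$. So is $icv_m$, uniformly in $i$, when $c$ connects $i$ to $v_m$. By Lemma 5.3 and Fatou's lemma, $z$ is $s$-thick for almost every $a$ in each set $\mathcal G(\mathbf E,w,\zeta_0)$. We reach a contradiction by finding $w$ such that this set meets $X$ in positive measure.

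The functions $\Phi_n^{a_0}$ on $E_1^0$ are probability densities on $[-R,R]$ with bounded $L^2$ norms. So there is $\gamma>0$ such that $|\{\Phi^{a_0}_n\ge3\gamma\}|\ge\gamma$ for all $n$.

We now choose large integers $n_0$, $n_1$ and $n$, in this order. Put $w=\omega|_n\,c\,g_0^{n_1}$. Here $c\in\mathcal C$ is chosen by Lemma 2.1(a) so that $T^*_{\omega|_nc}\mathbb R\xi\in\mathcal E_1$. Then $(\mathbf E,w,\zeta_0)$ is a configuration, and $E'=T_w^*\mathbb R\xi$ is within $O(2^{-n_1})$ of $E_1^0$.

Identify $E'$ with $\mathbb R$. Then (5.3) reads

$$x(a)-P_{E'}f^a_u(0)=\langle\xi,(\Pi_{\zeta_0}-\Pi_{wu})a\rangle/|T_w^*\xi|.$$

The first letters of $\zeta_0$ and $w$ differ. So by (2.2) the gradient of this function has length $\asymp1/|T_w^*\xi|$, with constants independent of $n_0,n_1,n$ and $u$.

Put $\delta=C_2|T_w^*\xi|$, where the constant $C_2$ is chosen so that $|\nabla x|\ge2R/\delta$. Let $D$ be the ball of radius $\delta$ centred at the zero of $x$ nearest to $a_0$. By (6.3), $|x(a_0)|\lesssim_{n_1}1$. So $D$ lies within $O_{n_1}(\delta)$ of $a_0$. Hence, as $n\to\infty$,

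$$|X\cap D|/|D|\to1,\qquad\mathbb E_{2D}\Xi\to\Xi(a_0).\tag{6.4}$$

For $a$ uniform on $D$, the law of $x(a)$ has density at least a constant $\gamma_1>0$ on $[-R,R]$. By continuity of $\Phi_{n_0}$, for large $n_1$ and $n$ we have $\Phi^a_{n_0}(\mathsf L(a))\ge2\gamma$ on a proportion at least $\gamma_1\gamma$ of $D$.

Proposition 5.2(b) applies on $D$, with $K$ independent of $n_0,n_1,n$. It gives $\mathrm{Err}^a_{n_0}(\mathsf L(a))\le\gamma$ outside a proportion $O(n_0^{-1}\gamma^{-1/2}\Xi(a_0)^{1/2})$ of $D$. For large $n_0$ this proportion is less than $\gamma_1\gamma/2$.

By Proposition 5.2(a), the set $\mathcal G(\mathbf E,w,\zeta_0)$ therefore fills a proportion at least $\gamma_1\gamma/2$ of $D$. By (6.4) it meets $X$ in positive measure for large $n$, a contradiction. ∎

**Example.** Let $d=2$ and let all the $T_l$ have positive entries. Let $z$ be the fixed point of $f_1$. Consider the non-empty open set of $a$ for which $f_l(z)-z$ has positive coordinates for every $l\ge2$.

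Then $\Lambda_a-z$ lies in the closed positive quadrant. When $\omega_1\ne1$, both coordinates of $\pi_a\omega-z$ are bounded away from zero. So $z$ has only one coding, and Case 1 applies. It gives $\theta(z)=\log|\lambda_2|/\log\lambda_1>1$, where $\lambda_1>|\lambda_2|$ are the eigenvalues of $T_1$. Hence $\dim_HW_a(z,\psi)<s_0(\psi)$ whenever $1<s_0(\psi)<2$.

## References

[AMS] H. Abels, G. Margulis, G. Soifer, *Semigroups containing proximal linear maps*, Israel J. Math. 91 (1995).

[BHR] B. Bárány, M. Hochman, A. Rapaport, *Hausdorff dimension of planar self-affine sets and measures*, Invent. Math. 216 (2019).

[BR] B. Bárány, M. Rams, *Shrinking targets on Bedford–McMullen carpets*, Proc. London Math. Soc. 117 (2018).

[BT] B. Bárány, S. Troscheit, *Dynamically defined subsets of generic self-affine sets*, Nonlinearity 35 (2022).

[Fa] K. Falconer, *The Hausdorff dimension of self-affine fractals*, Math. Proc. Cambridge Philos. Soc. 103 (1988).

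[Fe] D.-J. Feng, *Equilibrium states for factor maps between subshifts*, Adv. Math. 226 (2011).

[HHL] Z.-N. Hu, J.-J. Huang, B. Li, *Shrinking targets versus recurrence: a survey on the Hausdorff dimension theory*, arXiv:2610.19546.

[HV] R. Hill, S. Velani, *Metric Diophantine approximation in Julia sets of expanding rational maps*, Publ. Math. IHÉS 85 (1997).

[JK] T. Jordan, H. Koivusalo, *Hausdorff dimension of shrinking targets on Przytycki–Urbański fractals*, arXiv:2504.17498.

[JPS] T. Jordan, M. Pollicott, K. Simon, *Hausdorff dimension for randomly perturbed self affine attractors*, Comm. Math. Phys. 270 (2007).

[KLMR] H. Koivusalo, L. Liao, I. D. Morris, M. Rams, *Shrinking targets in affine iterated function systems*, arXiv:2210.05362.

[KR] H. Koivusalo, F. Ramírez, *Recurrence to shrinking targets on typical self-affine fractals*, Proc. Edinburgh Math. Soc. 61 (2018).

[MS] I. D. Morris, P. Shmerkin, *On equality of Hausdorff and affinity dimensions, via self-affine measures on positive subsystems*, Trans. Amer. Math. Soc. 371 (2019).

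[PR] T. Persson, H. Reeve, *A Frostman-type lemma for sets with large intersections, and an application to Diophantine approximation*, Proc. Edinburgh Math. Soc. 58 (2015).

[PS] Y. Peres, W. Schlag, *Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions*, Duke Math. J. 102 (2000).

[Ra] A. Rapaport, *On self-affine measures associated to strongly irreducible and proximal systems*, Adv. Math. 449 (2024).

[So] B. Solomyak, *Measure and dimension for some fractal families*, Math. Proc. Cambridge Philos. Soc. 124 (1998).

[SW] S. Seuret, B.-W. Wang, *Quantitative recurrence properties in conformal iterated function systems*, Adv. Math. 280 (2015).

[U] M. Urbański, *Diophantine analysis of conformal iterated function systems*, Monatsh. Math. 137 (2002).
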